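\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pte}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{key}{Key words}
\newtheorem*{ams}{A.M.S. Classification}

\begin{document}
\title{Surviving environments for subcritical branching processes in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subcritical Branching Process in Random Environment (BPRE) dies out in almost every environment. If it is run in all environments at once along a tree, it may survive on a random compact set $E$. This is the set of infected cell lines in Kimmel's model, and also the projection of fractal percolation on an axis. Its dimension $d$ was found by Dekking, Grimmett and Falconer. We determine its Hausdorff measure for regular gauges. In the weakly (WS) and intermediate (IS) subcritical cases, this measure is non-$\sigma$-finite if a nonlinear differential equation has a global positive solution, and zero otherwise. The threshold has the form $r^d\exp(a(\log 1/r)^{1/3})$, with $a$ explicit. In the (WS) case no gauge, regular or not, gives $E$ a positive finite measure. The strongly subcritical (SS) case is ruled by an integral test. The critical case has the exact gauge $r\sqrt{\log(1/r)\log\log\log(1/r)}$.
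\end{abstract}
\begin{key}
Branching process in random environment. Hausdorff measure. Kimmel's model. Fractal percolation. Random walk in a strip.
\end{key}
\begin{ams}
60J80, 60K37, 28A78, 28A80.
\end{ams}

\section{Introduction}

Fix $M\geq 2$ and a random vector $\xi=(\xi_1,\dots,\xi_M)$ in $\N^M$, with means $m_j$. We call \emph{cells} the finite words on $\{1,\dots,M\}$, and we put one particle in the empty word. Every particle in a cell $u$ draws an independent copy of $\xi$ and sends $\xi_j$ children to the cell $uj$. Let $Z_u$ be the number of particles in $u$.

An \emph{environment} is an infinite word $x\in\Sigma=\{1,\dots,M\}^{\N^*}$, and $x|n$ stands for its first $n$ letters. The sequence $(Z_{x|n})_{n\geq0}$ is a branching process in varying environment. It is a BPRE when $x$ is chosen uniformly. Our subject is the set of surviving environments,
$$E=\{x\in\Sigma:\ Z_{x|n}>0\ \text{ for all } n\}.$$

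This set appears in two classical models. If the particles are parasites shared between dividing cells, $E$ is the set of cell lines which never recover in the discrete version of Kimmel's model \cite{kim,B08}. Its study is proposed as a perspective in \cite{B08}. If the particles are the squares kept in fractal percolation on an $M\times M$ grid, and $\xi_j$ counts those of column $j$, then $E$ codes the projection of the limit set on the horizontal axis \cite{DG}.

The uniform measure of $E$ vanishes when the BPRE is critical or subcritical. Dekking and Grimmett \cite{DG} and Falconer \cite{Fal} showed that the box and Hausdorff dimensions of the projection equal
$$d=\frac{\log\rho}{\log M},\qquad \rho=\min_{0\leq\theta\leq1}\sum_j m_j^\theta .$$
See \cite{BF} for projections of measures and \cite{AG} for general host--parasite models. The exact Hausdorff gauge of the percolation set itself is known \cite{GMW,Liu}. For $E$, we know of no result finer than the dimension.

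Bansaye \cite{B09} asked which environments are responsible for the survival of a subcritical BPRE. He proved that, in the (WS) case, conditioning on survival selects environments with a positive survival probability and lets several initial particles survive. Neither happens in the (SS+IS) case. In this paper, we measure the set of all surviving environments, and these two phenomena turn out to govern its geometry. We assume that at least one mean $m_j$ exceeds $1$. The case $\max_j m_j\leq1$ is not treated.

First, in Section 3.1, we give a necessary and sufficient condition for $E$ to have positive measure in the (WS+IS) case, for all regular gauges. The condition is the existence of a global solution of a differential equation. It shows that the $d$-dimensional measure of $E$ is zero, and that the right correction to $r^d$ is larger than every power of $\log (1/r)$.

In Section 3.2, we prove that $E$ has no exact gauge in the (WS) case. No regularity is assumed there. Section 3.3 compares $E$ with the set of environments having a positive survival probability.

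Finally, Section 3.4 settles the two neighbouring regimes, with an exact gauge in the critical case and an integral test in the (SS) case.

Several tools are borrowed. The comparison of cuts with flows follows Lyons \cite{Lyo}, and the random measures are built as in \cite{KP}. The scale $n^{1/3}$, and differential equations of the same kind as ours, come from branching random walks killed at a barrier \cite{Kes,Jaf,Rob}. In particular, the constant and the second term in Corollary \ref{cor} match those of Jaffuel \cite{Jaf} and Roberts \cite{Rob} in that problem. Zero--infinity laws for other sets are proved in \cite{MWW,Wat}.

\section{Preliminaries}

We assume throughout that
$$\E(\xi_j^2)<\infty\ \text{ and }\ m_j>0\ \text{ for all } j,\qquad \max_jm_j>1.$$
Letters with $m_j=0$ never occur in $E$ and can be deleted. Put $\Phi(\theta)=\sum_jm_j^\theta$ and let $\alpha$ be its minimizer on $[0,1]$, so that $\rho=\Phi(\alpha)>1$. We distinguish four regimes.
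\begin{itemize}
\item[$\star$] The critical case: $\Phi'(0)=0$. Here $\alpha=0$ and $\rho=M$.
\item[$\star$] The (WS) case: $\Phi'(0)<0<\Phi'(1)$. Here $0<\alpha<1$.
\item[$\star$] The (IS) case: $\Phi'(1)=0$. Here $\alpha=1$.
\item[$\star$] The (SS) case: $\Phi'(1)<0$. Here $\alpha=1$.
\end{itemize}
In each of them some $m_j$ is less than $1$. The total number of particles is a supercritical Galton--Watson process. Its survival is the event $\mathcal S=\{E\neq\emptyset\}$, on which it tends to infinity $a.s.$ If $T_n$ is the number of cells $u$ of length $|u|=n$ with $Z_u>0$, then by \cite{Dek}
\begin{equation}\label{dek}
\lim_{n\to\infty}\E(T_n)^{1/n}=\rho .
\end{equation}
We write $\F_n=\sigma(Z_u:|u|\leq n)$, $v\leq u$ if $v$ is a prefix of $u$, and $[u]$ for the set of environments starting with $u$. The letters $c,C$ denote positive constants which may change from line to line.

For a cell $u$, set
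$$S(u)=\sum_{i\leq|u|}\log m_{u_i},\qquad L(u)=\min_{v\leq u}S(v)\leq0,\qquad R(u)=S(u)-L(u).$$
We write $S_n,L_n,R_n$ for their values at $x|n$. Let $\PP$ be the product measure on $\Sigma$ given by
$$\PP([u])=\rho^{-|u|}e^{\alpha S(u)}.$$
Under $\PP$, $(S_n)$ is a random walk. Its step $X$ is bounded by $A=\max_j|\log m_j|$. Outside the (SS) case it is centered, with variance
$$\sigma^2=\rho^{-1}\sum_jm_j^\alpha(\log m_j)^2>0.$$

Since $\E(Z_v)=e^{S(v)}$, we have the usual bound
\begin{equation}\label{first}
\P(Z_u>0)\leq e^{L(u)}.
\end{equation}
The variables $Y_u=Z_ue^{-S(u)}$ form a martingale along each environment. If $\xi$ has a moment of integer order $q\geq2$, then $\E(Z_{uj}^q\mid Z_u)\leq m_j^qZ_u^q+CZ_u^{q-1}$. Hence $\E(Y_{uj}^q)\leq\E(Y_u^q)+Ce^{-S(u)}\E(Y_u^{q-1})$, and induction on $q$ gives
\begin{equation}\label{mom}
\E(Y_u^q)\leq C\Big(\sum_{v\leq u}e^{-S(v)}\Big)^{q-1}.
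\end{equation}
Let $p(x)=\P(x\in E)$ and $\Sigma_+=\{x:p(x)>0\}$. By (\ref{first}), and (\ref{mom}) with $q=2$,
\begin{equation}\label{plus}
\Big\{\sum_ne^{-S_n}<\infty\Big\}\subset\Sigma_+\subset\Big\{\inf_nS_n>-\infty\Big\}.
\end{equation}
Moreover $\P(\xi_j>0)\,p(x)\leq p(jx)\leq m_j\,p(x)$, so that $u\Sigma_+\subset\Sigma_+$ for every cell $u$.

A \emph{gauge} is a positive sequence $\varphi_n\to0$. For $B\subset\Sigma$, put
$$\HH_k^\varphi(B)=\inf\Big\{\sum_i\varphi_{|u^i|}:\ B\subset\bigcup_i[u^i],\ |u^i|\geq k\Big\},\qquad \HH^\varphi(B)=\lim_{k\to\infty}\uparrow\HH^\varphi_k(B).$$
Suppose that $\varphi_n=h(M^{-n})$ with $h$ increasing. A set of diameter in $[M^{-n},M^{-n+1})$ meets at most $M+2$ closed $M$-adic intervals of generation $n$. So $\HH^\varphi(B)$ is within a constant factor of the usual $h$-Hausdorff measure of the image of $B$ in $[0,1]$. All our results therefore hold for projections of fractal percolation.

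We use three standard facts.
\begin{itemize}
\item[(a)] Let $\mu$ be a finite measure with $\mu(B)>0$. If $\mu([x|n])=O(\varphi_n)$ for $\mu$-a.e.\ $x$, then $\HH^\varphi(B)>0$. If $\mu([x|n])=o(\varphi_n)$ for $\mu$-a.e.\ $x$, then $B$ is not $\sigma$-finite for $\HH^\varphi$.
\item[(b)] If $\HH^\psi(B)>0$ and $\psi_n=o(\varphi_n)$, then $B$ is not $\sigma$-finite for $\HH^\varphi$.
\item[(c)] Let $B$ be compact and $\varphi_{n+1}\asymp\varphi_n$. If $\HH^\varphi(E\cap B)>0$ with positive probability, then $a.s.$ on $\mathcal S$ there is a cell $u$ with $\HH^\varphi(E\cap uB)>0$.
\end{itemize}
For (c), note that $E$ is the union, over the particles of generation $n$, of sets $uE'$. Here $u$ is the cell of the particle and the sets $E'$ are independent copies of $E$. On $\mathcal S$ their number tends to infinity.

\section{Hausdorff measure of the surviving environments}

\subsection{A test in the (WS+IS) case}

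Let $g$ be a $C^1$ function on $[1,\infty)$ with $g'(t)=O(t^{-2/3})$, and let $\kappa>0$. We say that $g$ \emph{passes the $\kappa$-test} if the equation
\begin{equation}\label{ode}
\alpha\, b'(t)=g'(t)-\frac{\kappa}{b(t)^2}
\end{equation}
has a positive solution on some half-line $[t_0,\infty)$.

\begin{Thm}\label{main}
Put $\kappa=\pi^2\sigma^2/2$ in the (WS) case and $\kappa=\pi^2\sigma^2/8$ in the (IS) case. Let $\varphi_n=\rho^{-n}e^{g(n)}$, with $g$ as above.

(i) If $g$ passes the $\kappa$-test, then $a.s.$ on $\mathcal S$ the set $E$ is not $\sigma$-finite for $\HH^\varphi$.

(ii) Otherwise $\HH^\varphi(E)=0$ $a.s.$
\end{Thm}

The equation can be read as follows. Given survival up to a cell $u$, the number of particles in $u$ is roughly $e^{R(u)}$. An efficient cover cuts an environment when $R_n$ reaches $b(n)$, and $\kappa/b^2$ is the rate at which the walk leaves the strip $[0,b]$. The bottom of the strip is absorbing in the (WS) case and reflecting in the (IS) case. This explains the factor $4$ between the two constants.

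\begin{Cor}\label{cor}
In the (WS+IS) case, put $a_*=\frac32(6\kappa\alpha^2)^{1/3}$. For the gauge
$$\varphi_n=\rho^{-n}\exp\Big(a_*n^{1/3}\Big(1-\frac{\beta}{(\log n)^2}\Big)\Big),$$
$a.s.$ on $\mathcal S$, $\HH^\varphi(E)=\infty$ if $\beta\leq1$ and $\HH^\varphi(E)=0$ if $\beta>1$. In particular, the gauge $\rho^{-n}\exp(an^{1/3})$ gives infinite measure if $a\geq a_*$ and zero measure if $a<a_*$.
\end{Cor}

\subsection{Absence of an exact gauge in the (WS) case}

Theorem \ref{main} leaves room for an irregular gauge with $0<\HH^\varphi(E)<\infty$. In the (WS) case there is none.

\begin{Thm}\label{nogauge}
In the (WS) case, for every gauge $\varphi$, either $\HH^\varphi(E)=0$ $a.s.$, or $\HH^\varphi(E)=\infty$ $a.s.$ on $\mathcal S$.
\end{Thm}

The proof shows that a finite Hausdorff measure would force two initial particles to survive on essentially disjoint sets of environments. This is impossible in the (WS) case. It is a geometric counterpart of the joint survival found in \cite[Section 3.2]{B09}.

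\subsection{Selection of environments}

We now ask whether the measure of $E$ comes from $\Sigma_+$. The answer parallels that of \cite[Section 3.3]{B09} for the conditioned process.

\begin{Pte}\label{select}
Let $\varphi$ be as in Theorem \ref{main}.

(i) In the (WS) case, Theorem \ref{main} remains true with $E\cap\Sigma_+$ in place of $E$.

(ii) In the (IS) case, $\HH^\varphi(\Sigma_+)=0$ if $g$ fails the $\pi^2\sigma^2/2$-test. Thus the gauges $\rho^{-n}\exp(an^{1/3})$ with $a_*\leq a<4^{1/3}a_*$ give $E$ infinite measure $a.s.$ on $\mathcal S$, while $\Sigma_+$ is null.
\end{Pte}

\subsection{The critical and (SS) cases}

In the critical case $E$ has full dimension and zero uniform measure. An exact gauge exists.

\begin{Thm}\label{crit}
In the critical case, let $\varphi_n=M^{-n}\sqrt{n\log\log n}$ for $n\geq3$. Then $0<\HH^\varphi(E)<\infty$ $a.s.$ on $\mathcal S$.
\end{Thm}

In the (SS) case there is a unique $\theta>0$ with $\Phi(1+\theta)=\Phi(1)$, because some $m_j$ exceeds $1$.

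\begin{Thm}\label{ss}
In the (SS) case, assume that $\xi$ has a moment of order $q+1$ for some integer $q>\theta$. Let $\varphi_n=\rho^{-n}G_n$, where $G_n>0$ is nondecreasing and $\log G_n=o(n)$. If $\sum_nG_n^{-\theta}<\infty$, then $a.s.$ on $\mathcal S$ the set $E$ is not $\sigma$-finite for $\HH^\varphi$. Otherwise $\HH^\varphi(E)=0$ $a.s.$
\end{Thm}

\section{Proofs}

We first reduce upper and lower bounds to statements about the walk $(S_n)$. Stopping times refer to the filtration generated by the letters of $x$.

\begin{Lem}\label{upper}
For every gauge $\varphi_n=\rho^{-n}G_n$ and every bounded stopping time $\tau\geq k$,
$$\E\big(\HH_k^\varphi(E)\big)\leq\EE\big(G_\tau\, e^{-\alpha R_\tau+(1-\alpha)L_\tau}\big).$$
\end{Lem}
\begin{proof}
The cells $x|\tau(x)$ form a finite family, and those with $Z_u>0$ cover $E$. By (\ref{first}), the mean cost of this cover is at most the sum over the family of
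$$\varphi_{|u|}e^{L(u)}=\PP([u])\,G_{|u|}\,e^{-\alpha R(u)+(1-\alpha)L(u)}.\qedhere$$
\end{proof}

\begin{Lem}\label{lower}
Let $\varphi$ be a gauge with $\varphi_{n+1}/\varphi_n\to1/\rho$. Let $\nu\neq0$ be a measure on $\Sigma$ with $\nu([u])\leq C\varphi_{|u|}e^{L(u)}$ for all $u$. Then, with positive probability, $E\cap\operatorname{supp}\nu$ has positive measure for the gauge $(n+1)^3\varphi_n$.
\end{Lem}
\begin{proof}
For each $u$, $\mu_n(u)=\sum_{v\geq u,|v|=n}Y_v\,\nu([v])$ is a martingale in $n\geq|u|$. Let $w$ be the longest common prefix of two cells $v,v'$ of the same length. Condition on $\F_{|w|+1}$ if $v\neq v'$, and use the Cauchy--Schwarz inequality and (\ref{mom}). This gives
$$\E(Y_vY_{v'})\leq C(|w|+1)e^{-L(w)}.$$
Therefore
$$\E\big(\mu_n(u)^2\big)\leq C\sum_{w\geq u}(|w|+1)e^{-L(w)}\nu([w])^2\leq C\nu([u])\sum_{i\geq|u|}(i+1)\varphi_i\leq C(|u|+1)\varphi_{|u|}\,\nu([u]).$$
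The limits of these martingales define a random measure $\mu$. It is carried by $E\cap\operatorname{supp}\nu$, and $\E(\mu(\Sigma))=\nu(\Sigma)>0$. Moreover
$$\E\int\sum_n\frac{\mu([x|n])}{(n+1)^3\varphi_n}\,\mu(dx)=\sum_n\sum_{|u|=n}\frac{\E(\mu([u])^2)}{(n+1)^3\varphi_n}<\infty.$$
We conclude by (a).
\end{proof}

For a function $V$ on $[0,\infty)$, put $\overline V(r)=V(r)$ if $r\geq0$ and $\overline V(r)=e^{(1-\alpha)r}V(0)$ if $r<0$. Then
\begin{equation}\label{step}
\EE\big(e^{(1-\alpha)L_{n+1}}V(R_{n+1})\ \big|\ x_1,\dots,x_n\big)=e^{(1-\alpha)L_n}\,\EE\big(\overline V(r+X)\big)\big|_{r=R_n}.
\end{equation}

\subsection{Proofs of Section 3.1}

Put $\ell=\pi$ in the (WS) case and $\ell=\pi/2$ in the (IS) case, so that $\kappa=\ell^2\sigma^2/2$. Given a positive function $b$, a starting time $k$ and a constant $K$, define
$$\omega_n=\frac{\ell}{b(n)},\qquad s_n^\pm(y)=\sin(\ell-\omega_ny)\pm K\omega_n,\qquad a_n=\exp\int_k^n\frac{\kappa\,dt}{b(t)^2}.$$
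The term $\pm K\omega_n$ absorbs the errors due to discrete time and to the motion of $b$.

\begin{Lem}\label{sine}
For every $C_1$ there exist $K\geq 1$ and $b_*$ with the following property. Suppose that $b(n)\geq b_*$ and $|b'|\leq C_1b^{-2}$ on $[n,n+1]$. Then for $|y|\leq2b(n)$ and $|h|\leq b(n)^{-2}$,
\begin{align*}
a_{n+1}\,\EE\big(s^+_{n+1}(y+X+h)\big)&\geq a_ns_n^+(y),\\
a_{n+1}\,\EE\big(s^-_{n+1}(y+X+h)\big)&\leq a_ns_n^-(y).
\end{align*}
\end{Lem}
\begin{proof}
Write $\omega=\omega_n$ and $\lambda=a_{n+1}/a_n$. The error terms below do not depend on $K$. The function $b$ varies by $O(\omega^2)$ on $[n,n+1]$, so
$$\omega_{n+1}=\omega+O(\omega^4),\qquad\lambda=1+\sigma^2\omega^2/2+O(\omega^4).$$
Hence $\omega_{n+1}(y+X+h)=\omega y+\omega X+O(\omega^3)$. As $X$ is bounded and centered, Taylor's formula yields
$$\big|\lambda\,\EE\sin\big(\ell-\omega_{n+1}(y+X+h)\big)-\sin(\ell-\omega y)\big|\leq C_2\,\omega^3.$$
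For $b_*$ large we also have $\lambda\omega_{n+1}-\omega\geq\sigma^2\omega^3/4$. Any $K\geq4C_2/\sigma^2$ will do.
\end{proof}

Since $\sin t\geq t/2$ on $[0,\pi/2]$, we have, with $b=b(n)$ and $D>0$,
\begin{align}
s_n^+(y)&\leq0&&\text{if } b+2K\leq y\leq\tfrac32b,\ \text{ or if }\ell=\pi\text{ and }-\tfrac12b\leq y\leq-2K,\label{neg}\\
s_n^-(y)&\geq\omega_n(D/2-K)&&\text{if } D\leq y\leq b-D.\label{pos}
\end{align}
We also use Lemma \ref{stable} of the Appendix: the outcome of the test does not change when a multiple of $\log t$ is added to $g$.

\begin{proof}[Proof of Theorem \ref{main} (i)]
The function $g-6\log t$ passes the test. Let $b$ be a global positive solution of the corresponding equation. By Lemma \ref{stable}, $b(t)\asymp t^{1/3}$, so $|b'|\leq C_1b^{-2}$ for some $C_1$. Take $K$ from Lemma \ref{sine} and fix a large $k$. Integrating the equation gives
\begin{equation}\label{int1}
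a_ne^{\alpha b(n)}=Cn^{-6}e^{g(n)}\qquad(n\geq k).
\end{equation}
Put $D_n=2\log n$ in the (WS) case and $D_n=0$ in the (IS) case. For $n\geq k$ define
$$V_n(r)=a_n\max\big(s_n^+(r-D_n),0\big)\quad\text{if }0\leq r\leq b(n)+D_n+2K,$$
and $V_n(r)=0$ for larger $r$. We claim that
$$\overline V_{n+1}(r)\geq a_{n+1}s^+_{n+1}(r-D_{n+1})\qquad(-A\leq r\leq\tfrac54b(n)).$$
For $r\geq0$ this follows from (\ref{neg}). For $r<0$ it follows from (\ref{neg}) in the (WS) case. In the (IS) case it holds because $s^+_{n+1}(y)=\cos(\omega_{n+1}y)+K\omega_{n+1}$ is largest at $y=0$.

If $V_n(r)>0$, then $r+X$ lies in the range of the claim. Lemma \ref{sine}, with $h=D_n-D_{n+1}$, thus gives $\EE(\overline V_{n+1}(r+X))\geq V_n(r)$. This inequality is trivial if $V_n(r)=0$. By (\ref{step}), the weights
$$w(u)=\PP([u])\,e^{(1-\alpha)L(u)}V_n(R(u))=\rho^{-n}e^{L(u)+\alpha R(u)}V_n(R(u))\qquad(|u|=n\geq k)$$
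satisfy $w(u)\leq\sum_jw(uj)$. By (\ref{int1}) and the support of $V_n$,
$$w(u)\leq Cn^{-4}\varphi_n\,e^{L(u)}.$$

There is a cell $u^0$ of length $k$ with $D_k\leq R(u^0)\leq D_k+A$. It is obtained by repeating a letter of smallest mean, and then $O(\log k)$ times a letter of largest mean. We have $w(u^0)>0$. Define a measure $\nu$ on $[u^0]$ by
$$\nu([u^0])=w(u^0),\qquad\nu([uj])=\nu([u])\,\frac{w(uj)}{\sum_iw(ui)}\quad\text{whenever }\nu([u])>0.$$
By induction $\nu([u])\leq w(u)$ for $|u|\geq k$. Lemma \ref{lower} applies to the gauge $(n+1)^{-4}\varphi_n$. So $E\cap\operatorname{supp}\nu$ has positive measure for the gauge $\varphi_n/(n+1)$, with positive probability. Facts (c) and (b) complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
The function $\tilde g=g+\log t$ fails the test. Fix $B>0$ such that $\tilde g(t)\leq(\alpha B-1)t^{1/3}$ for large $t$. For a large integer $k$, let $b$ solve (\ref{ode}) for $\tilde g$, with $b(k)=Bk^{1/3}$. Then $b$ reaches $0$ in finite time. Before that time, $b(t)\leq Ct^{1/3}$ and hence $|b'|\leq C_1b^{-2}$, with constants independent of $k$. Integrating the equation gives
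\begin{equation}\label{int2}
e^{g(n)-\alpha b(n)}=\varepsilon_k\,\frac{a_n}{n},\qquad\varepsilon_k=e^{\tilde g(k)-\alpha b(k)}\leq e^{-k^{1/3}}.
\end{equation}

Take $K$ and $b_*$ from Lemma \ref{sine}. We can choose $D\geq A+2K+2$ such that, whenever $b(n)\geq2D$,
\begin{equation}\label{bdry}
e^{(1-\alpha)r}s_n^-(D)\leq s_n^-(D+r)\qquad(-A\leq r\leq0).
\end{equation}
In the (IS) case this is clear, since $s_n^-$ decreases on $[0,D]$. In the (WS) case, $s_n^-(D)-s_n^-(D+r)\leq\omega_n|r|$, while (\ref{pos}) gives
$$\big(1-e^{(1-\alpha)r}\big)s_n^-(D)\geq c|r|\,\omega_n(D/2-K),$$
with $c$ depending only on $\alpha$ and $A$. So (\ref{bdry}) holds for $D$ large.

Next fix $D'\geq\max(b_*,\,2D+A+1,\,1+\sqrt{C_1})$ and put
$$\tau=\inf\{n\geq k:\ R_n\geq b(n)-D'\},\qquad V_n(r)=a_ns_n^-(r+D).$$
If $b(n)>D'$, then $b$ is defined on $[n,n+1]$ and $b(n+1)\geq b(n)-1$. Hence $b(n)\leq D'$ at some integer time, and $\tau$ is bounded.

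On $\{\tau>n\}$, with $n\geq k$, we have $D\leq R_{n+1}+D\leq b(n+1)-D$. By (\ref{pos}),
$$V_\tau(R_\tau)\geq a_\tau\omega_\tau\geq c\,a_\tau/\tau\qquad\text{on }\{\tau>k\}.$$
By (\ref{step}), (\ref{bdry}) and Lemma \ref{sine}, the process $e^{(1-\alpha)L_n}V_n(R_n)$, $n\geq k$, stopped at $\tau$, is a supermartingale. It is at most $1$ at time $k$. Therefore
$$\EE\Big(e^{(1-\alpha)L_\tau}\frac{a_\tau}{\tau}\Big)\leq\PP(\tau=k)+C\,\EE\big(e^{(1-\alpha)L_\tau}V_\tau(R_\tau);\ \tau>k\big)\leq C.$$
Finally, $e^{g(\tau)-\alpha R_\tau}\leq e^{\alpha D'}\varepsilon_k\,a_\tau/\tau$ by (\ref{int2}). Lemma \ref{upper} gives $\E(\HH^\varphi_k(E))\leq C\varepsilon_k$, with $C$ independent of $k$. Let $k\to\infty$.
\end{proof}

Corollary \ref{cor} follows from Theorem \ref{main}, Lemma \ref{kneser} of the Appendix and the monotonicity of $\HH^\varphi$ in $\varphi$.

\subsection{Proof of Section 3.2}

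Let $H_n$ be the Hausdorff measure for the shifted gauge $(\varphi_{n+i})_{i\geq0}$, so that $\HH^\varphi(uB)=H_{|u|}(B)$. We denote by $E^1,E^2,\dots$ independent copies of $E$. Theorem \ref{nogauge} is the combination of the next two lemmas.

\begin{Lem}
If $\E(\HH^\varphi(E))=\infty$, then $\HH^\varphi(E)=\infty$ $a.s.$ on $\mathcal S$.
\end{Lem}
\begin{proof}
Fix $k$. For $0\leq i\leq k$ and $B$ compact, let $\gamma_i(B)$ be the infimum of $\sum\varphi_{i+|u|}$ over the covers of $B$ by cylinders $[u]$ with $|u|\geq k-i$. Thus $\gamma_0=\HH_k^\varphi$ and $\gamma_k\leq\varphi_k$.

The set function $\gamma_i$ is monotone and submodular. Indeed, if the lengths $|u|$ are bounded by $N$, the infimum is built from the functions $1_{\{B\cap[u]\neq\emptyset\}}$ by positive linear combinations and by truncations $\min(\cdot,\text{constant})$. These operations preserve both properties, and by compactness we may let $N\to\infty$. It follows that
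$$v_i(z)=\E\big(\gamma_i(E^1\cup\dots\cup E^z)\big)$$
is nondecreasing and concave, with $v_i(0)=0$. We extend it by linear interpolation.

Put $U=\HH_k^\varphi(E)$. Then $\E(U\mid\F_i)=\sum_{|u|=i}v_i(Z_u)$ for $i\leq k$. We bound the variance of $U$ through this martingale.

Let $v=v_{i+1}$, let $Z$ be a sum of $z\geq1$ independent copies of $\xi_j$, and let $a=zm_j$. Concavity gives $|v(Z)-v(a)|\leq|Z-a|\,v(a)/a$ and $v(a)\leq a\,v(1)$. It also gives $v(Z)\geq v(a)\min(1,Z/a)$, and $\E\min(1,Z/a)\geq c$ by the Paley--Zygmund inequality. Hence
$$\operatorname{Var}v(Z)\leq C\,v(a)^2/z\leq C\,v(1)\,\E(v(Z)).$$
Given $\F_i$, the cells of generation $i$ reproduce independently. So the increment of the martingale from $i$ to $i+1$ has variance at most $Cv_{i+1}(1)\E(U)$. Given $\F_k$, $U$ is a sum of independent terms in $[0,\varphi_k]$, which contributes at most $\varphi_k\E(U)$. Moreover $v_i(1)\,\E(T_i)\leq\E(U)$, and $\sum_i1/\E(T_i)<\infty$ by (\ref{dek}). Altogether,
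$$\E(U^2)\leq C\,\E(U)^2+\varphi_k\,\E(U),$$
where $C$ depends neither on $k$ nor on $\varphi$.

As $k\to\infty$, $\E(U)\to\infty$. The Paley--Zygmund inequality gives $\P(\HH^\varphi(E)=\infty)\geq c$, with $c>0$ independent of $\varphi$. By subadditivity, $\E(\HH^\varphi(E))\leq\Phi(1)^n\E(H_n(E))$. So the same argument gives $\P(H_n(E)=\infty)\geq c$ for every $n$. Thus $\P(\HH^\varphi(E)<\infty\mid\F_n)\leq(1-c)^{N_n}$, where $N_n$ is the number of particles in generation $n$. On $\mathcal S$, $N_n\to\infty$.
\end{proof}

\begin{Lem}
In the (WS) case, if $\E(\HH^\varphi(E))<\infty$, then $\HH^\varphi(E)=0$ $a.s.$
\end{Lem}
\begin{proof}
Consider the finite measure $\Lambda(B)=\E(\HH^\varphi(E\cap B))$. Fix two letters $i,j$, and let $\iota_n$ be the map of $\Sigma$ which exchanges them at position $n$. It is an involution and preserves $\HH^\varphi$.

STEP 1. We show that $p(\iota_nx)\to p(x)$ for $\Lambda$-a.e.\ $x$.

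Let $J$ be the set of letters $l$ with $\xi_l=1$ $a.s.$ If $J\neq\emptyset$, then $E$ contains $uJ^{\N^*}$ whenever $Z_u>0$. Hence
$$\Lambda(\Sigma)\geq\E(T_n)\,(\#J)^{-n}\,\HH^\varphi(J^{\N^*}).$$
Since $\rho>\#J$, (\ref{dek}) forces $\HH^\varphi(J^{\N^*})=0$. So in all cases $\Lambda$-a.e.\ $x$ has infinitely many letters outside $J$. Fix such an $x$.

A branching process in varying environment tends $a.s.$ to $0$ or $\infty$ if the probabilities of not having exactly one child are not summable \cite{Lin}. Thus $\zeta_n=Z_{x|n-1}\to\infty$ $a.s.$ on $\{x\in E\}$. Let $p_n$ and $p_n'$ be the values of $p$ at $x$ and $\iota_nx$ after deleting the first $n-1$ letters. We have $p_n'\geq cp_n$. By L\'evy's zero--one law,
$$(1-p_n)^{\zeta_n}=\P(x\notin E\mid\F_{n-1})\longrightarrow1_{\{x\notin E\}}\qquad a.s.$$
On $\{x\in E\}$ this implies $\zeta_np_n\to\infty$, and so $(1-p_n')^{\zeta_n}\to0$. On $\{x\notin E\}$, $\zeta_n=0$ eventually. Therefore $p(\iota_nx)=1-\E((1-p_n')^{\zeta_n})\to p(x)$.

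STEP 2. We show that $\int p\,d\Lambda=0$.

For a Borel set $B$, Fubini's theorem, applied conditionally on $E^1$, gives
$$\int_Bp\circ\iota_n\,d\Lambda=\E\big(\HH^\varphi(E^1\cap\iota_nE^2\cap B)\big).$$
Apply $\iota_n$ to the set on the right and exchange $E^1$ and $E^2$. We see that the left-hand side is unchanged when $B$ is replaced by $\iota_nB$. Take $B=\{x_n=i\}$. By Step 1 and dominated convergence,
$$\int_{\{x_n=i\}}p\,d\Lambda-\int_{\{x_n=j\}}p\,d\Lambda\longrightarrow0.$$
This holds for all $i,j$. So the letters are asymptotically uniform under $p\,d\Lambda$, and
$$\int\frac{S_n}{n}\,p\,d\Lambda\longrightarrow\frac{\Phi'(0)}{M}\int p\,d\Lambda.$$
But $|S_n/n|\leq A$, and $\liminf S_n/n\geq0$ on $\Sigma_+$ by (\ref{plus}). By Fatou's lemma the limit is nonnegative. As $\Phi'(0)<0$, we get $\int p\,d\Lambda=0$.

STEP 3. By Step 2, $\HH^\varphi(E^1\cap E^2)=0$ $a.s.$ With positive probability, both copies have a particle in a given cell of generation $n$. Hence $H_n(E^1\cap E^2)=0$ $a.s.$ for every $n$. So the $H_n$-measures coming from different particles of a cell add up, and
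$$\Lambda([u])=e^{S(u)}\,\E\big(H_{|u|}(E)\big).$$
Thus $\Lambda$ is a multiple of the product measure with weights $m_j/\Phi(1)$. Under that measure $S_n/n\to\Phi'(1)/\Phi(1)>0$, so $p>0$ almost everywhere by (\ref{plus}). In view of Step 2, $\Lambda=0$.
\end{proof}

\subsection{Proof of Section 3.3}

\begin{proof}[Proof of Proposition \ref{select}]
(i) Consider the measure $\nu$ built for Theorem \ref{main} (i). By (\ref{neg}), $V_n(r)>0$ forces $r>2\log n-2K$. On $\operatorname{supp}\nu$ we therefore have $R_n>2\log n-2K>0$ and $L_n=L_k$ for all $n\geq k$. By (\ref{plus}), $u\operatorname{supp}\nu\subset\Sigma_+$ for every $u$. So the proof of Theorem \ref{main} (i) applies to $E\cap\Sigma_+$. The case where $g$ fails the test is immediate.

(ii) By (\ref{plus}), it suffices to show that $B_i=\{\inf_nS_n\geq-i\}$ is null for each $i\in\N$. Repeat the proof of Theorem \ref{main} (ii) with $\ell=\pi$, with $i+S_n$ in place of $R_n$, and with the walk killed when $i+S_n<0$. The supermartingale is now $V_n(i+S_n)1_{\{L_n\geq-i\}}$. In place of (\ref{bdry}) we only need $s_n^-(D+r)\geq0$ for $-A\leq r\leq0$, which holds by (\ref{pos}). The cells stopped before being killed cover $B_i$, at cost
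$$\EE\big(e^{g(\tau)-S_\tau};\ L_\tau\geq-i\big)\leq Ce^{i}\varepsilon_k\longrightarrow 0.$$
The last assertion follows from Corollary \ref{cor} and Lemma \ref{kneser}, since $a_*$ is proportional to $\kappa^{1/3}$.
\end{proof}

\subsection{Proofs of Section 3.4}

\begin{proof}[Proof of Theorem \ref{crit}]
Put $G_n=\sqrt{n\log\log n}$. Here $\PP$ is the uniform measure.

\underline{Lower bound.} Let $\nu$ be the law of the environment when $(S_n)$ is conditioned to stay nonnegative. That is,
$$\nu([u])=M^{-|u|}\,\mathcal R(S(u))\,1_{\{L(u)=0\}},$$
where $\mathcal R(y)\leq C(1+y)$ is the renewal function of the strict descending ladder heights. Under $\nu$, almost surely, $S_n=O(G_n)$ \cite{HKK} and $\sum_ne^{-S_n}<\infty$ \cite[Lemma 2.7]{AGKV}. The first property gives $\nu([x|n])=O(\varphi_n)$ for $\nu$-a.e.\ $x$. The second gives $\E(\nu(E))=\int p\,d\nu>0$, by (\ref{plus}). We conclude by (a) and (c).

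\underline{Upper bound.} Let $C_0=A/(1-e^{-A})\geq1$, so that $C_0e^r\leq C_0+r$ on $[-A,0]$. By (\ref{step}),
$$N_n=e^{L_n}(R_n+C_0)$$
is a supermartingale. Fix $k\geq3$ and let $\tau=\inf\{n\geq k:R_n\geq\sigma G_n/2\}$. For $n\geq k$, Lemma \ref{upper} applied to $\tau\wedge2n$ and optional stopping give
\begin{equation}\label{rest}
\E\big(\HH_k^\varphi(E)\big)\leq\frac{2C_0}{\sigma}+G_{2n}\,\EE\big(e^{L_{2n}};\ \tau>2n\big).
\end{equation}
Put $y_n=\EE(N_n;\tau>n)$. The classical bound $\PP(L_n\geq-y)\leq C(1+y)n^{-1/2}$ for $y\geq 0$ \cite{Koz} yields
$$\EE(e^{L_{2n}}\mid x_1,\dots,x_n)\leq Cn^{-1/2}N_n.$$
So the last term of (\ref{rest}) is at most $Cy_n\sqrt{\log\log 2n}$.

On $\{\tau>2n\}$ we have $S_{2n}-S_n\leq R_{2n}<\sigma G_{2n}/2$. Given the first $n$ letters, $N_{2n}$ is a nondecreasing function of the next $n$ steps, because $C_0\geq1$. Harris' inequality then gives, for large $n$,
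$$y_{2n}\leq y_n\,\PP(S_n<\sigma G_{2n}/2)\leq y_n\big(1-(\log n)^{-1/2}\big).$$
The second inequality holds because $\PP(S_n\geq\sigma G_{2n}/2)=(\log n)^{-1/4+o(1)}$, by the Berry--Esseen theorem. Hence $y_{2^i}=O(e^{-c\sqrt i})$, and the last term of (\ref{rest}) tends to $0$ along $n=2^i$. Letting $k\to\infty$, we obtain $\E(\HH^\varphi(E))\leq2C_0/\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}]
Here $\EE(X)<0$ and $\EE(e^{\theta X})=1$, so $\PP(\sup_nS_n\geq r)\leq e^{-\theta r}$.

\underline{Convergent series.} Each particle has a Kesten--Stigum limit $W$, that is, the limit of $\rho^{-n}$ times the number of its descendants $n$ generations later. It has mean $1$ and a moment of order $q+1$. Let $W_u$ be the sum of these limits over the particles of $u$. Then $\mu([u])=\rho^{-|u|}W_u$ defines a measure on $E$, which is $a.s.$ nonzero on $\mathcal S$. We have $\E(W_u)=e^{S(u)}$, and by (\ref{mom}),
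$$\E(W_u^{q+1})\leq C\,\E(Z_u^{q+1})\leq Ce^{S(u)}\Big(\sum_{v\leq u}e^{S(u)-S(v)}\Big)^q.$$
Put $\Gamma=\sum_{n\geq0}e^{S_n}$. Reversing time in the walk gives, for $y\geq1$,
$$\E\big(\mu\{x:W_{x|n}>y\}\big)\leq C\,\EE\big(\min(1,\Gamma^q/y^q)\big).$$
Let $O_l$ be the number of visits of $(S_n)$ to $[l,l+1)$. The number of times $n$ with $S_n>-1$ has moments of all orders. So the Markov property at the first visit gives $\EE(O_l^q)\leq C\min(1,e^{-\theta l})$. By Minkowski's inequality, $\sum_{l\leq\log y}e^{l+1}O_l$ has $L^q$ norm at most $Cy^{1-\theta/q}$. This sum dominates $\Gamma$ outside the event $\{\sup_n S_n\geq\log y\}$. Therefore
$$\E\big(\mu\{x:W_{x|n}>y\}\big)\leq Cy^{-\theta}.$$
Take $y=\varepsilon G_n$, with $\varepsilon>0$ arbitrary. By the Borel--Cantelli lemma, $a.s.$ $\mu([x|n])=o(\varphi_n)$ for $\mu$-a.e.\ $x$. We conclude by (a).

\underline{Divergent series.} We first show that there is $c_0\in(0,1)$ such that
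\begin{equation}\label{hit}
\PP\Big(\max_{n\leq t}R_n\geq b\Big)\geq c_0\min(1,te^{-\theta b})\qquad\text{for } b>0\text{ and integers } t\geq(1+b)/c_0.
\end{equation}
Let $\chi(r)=e^{\theta r}-\eta r$, with $\eta>0$ so small that $\chi\leq\chi(0)$ on $[-A,0]$. Then $\chi(R_n)-\eta|\EE(X)|\,n$ is a submartingale. If $T$ is the first time at which $R_n\geq b$, then
$$\eta|\EE(X)|\,\EE(t\wedge T)\leq e^{\theta(b+A)}\,\PP(T\leq t)+\EE\big(e^{\theta R_t};R_t<b\big).$$
The last term is at most $1+\theta b$, since $R_t$ is distributed as $\max_{n\leq t}S_n$. Either $\PP(T\leq t)\geq1/2$ or $\EE(t\wedge T)\geq t/2$, and (\ref{hit}) follows.

Fix $K$ with $Ke^{\theta b}\geq(1+b)/c_0$ for all $b>0$. Fix $\varepsilon>0$ and then a large $k$. We build a stopping time in stages, starting from $n_1=k$ and $\varepsilon_1=\varepsilon$. At stage $i$, put $b_i=\log(G_{2n_i}/\varepsilon_i)$. If $b_i\leq0$, we stop at time $n_i$ and the construction ends. Otherwise, put
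$$t_i=\min\big(n_i,\lceil Ke^{\theta b_i}\rceil\big),\quad q_i=\frac{c_0\,t_i\,e^{-\theta b_i}}{K+1}\leq c_0,\quad n_{i+1}=n_i+t_i,\quad\varepsilon_{i+1}=\varepsilon_i\Big(1+\frac{q_i}{2}\Big),$$
and stop at the first $n\in(n_i,n_{i+1}]$ with $R_n\geq b_i$, if there is one.

The construction ends after finitely many stages. Indeed,
$$\varepsilon_i^{-\theta}-\varepsilon_{i+1}^{-\theta}\geq c\,q_i\,\varepsilon_i^{-\theta}\geq c\sum_{n_i<n\leq n_{i+1}}G_{2n}^{-\theta},$$
and $\sum_nG_{2n}^{-\theta}=\infty$. So we have defined a bounded stopping time $\tau\geq k$. If we stop at stage $I$, then $G_\tau e^{-R_\tau}\leq\varepsilon_I$.

Since $\log G_n=o(n)$, we have $t_i\geq(1+b_i)/c_0$ for all $i$ when $k$ is large. The reflected walk is monotone in its starting point. So by (\ref{hit}), given the past, we stop at stage $i$ with probability at least $q_i$. Hence
$$\EE(\varepsilon_I)=\varepsilon+\sum_i(\varepsilon_{i+1}-\varepsilon_i)\PP(I>i)\leq\varepsilon+\varepsilon\sum_i\frac{q_i}{2}\prod_{l<i}\Big(1-\frac{q_l}{2}\Big)\leq2\varepsilon.$$
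By Lemma \ref{upper}, $\E(\HH^\varphi_k(E))\leq2\varepsilon$ for all large $k$. As $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\section{Appendix: the differential equation}

Fix $\alpha,\kappa>0$. By comparison, $g$ passes the test as soon as some positive function $b$ satisfies $\alpha b'\leq g'-\kappa/b^2$ on a half-line. The first lemma is the reason why estimates with polynomial losses yield an exact criterion.

\begin{Lem}\label{stable}
Let $g'(t)=O(t^{-2/3})$. Every global positive solution of (\ref{ode}) satisfies $b(t)\asymp t^{1/3}$. If $g$ passes the test, so does $g-\lambda\log t$ for every real $\lambda$.
\end{Lem}
\begin{proof}
Suppose that $|g'(t)|\leq Gt^{-2/3}$. Integrating $\alpha b'\leq g'$ gives $b\leq Bt^{1/3}$ for some $B$. If $b^2\leq\kappa t^{2/3}/(2G)$ at some time, then $\alpha b'\leq-\kappa/(2b^2)$ from that time on, and $b$ reaches $0$. This proves the first assertion.

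Put $c_1=2\kappa/(B+1)^3$ and choose $\varepsilon\in(0,1/3)$ with $\alpha\varepsilon<c_1$. The function $\tilde b=b+t^\varepsilon$ satisfies
$$\frac{\kappa}{b^2}-\frac{\kappa}{\tilde b^2}\geq\frac{2\kappa t^\varepsilon}{\tilde b^3}\geq c_1t^{\varepsilon-1}.$$
So for large $t$,
$$\alpha\tilde b'\leq g'-\frac{\kappa}{\tilde b^2}-(c_1-\alpha\varepsilon)t^{\varepsilon-1}\leq g'-\frac\lambda t-\frac{\kappa}{\tilde b^2}.\qedhere$$
\end{proof}

\begin{Lem}\label{kneser}
Let $a_*=\frac32(6\kappa\alpha^2)^{1/3}$ and $g(t)=a_*t^{1/3}(1-\beta/(\log t)^2)$ for large $t$. Then $g$ passes the test if $\beta=1$ and fails it if $\beta>1$.
\end{Lem}
\begin{proof}
Put $s=\log t$ and $b(t)=(6\kappa t/\alpha)^{1/3}(1+v(s))$, with $v>-1$. Equation (\ref{ode}) becomes
$$\frac{dv}{ds}=-h(v)-\frac{\beta}{2s^2}+\frac{3\beta}{s^3},\qquad h(v)=\frac16\big((1+v)^{-2}-1+2v\big).$$
The function $h$ is positive except at $0$, and $h(v)=v^2/2+O(v^3)$ near $0$.

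Let $\beta=1$ and $v=s^{-1}+s^{-3/2}$. The left-hand side equals $-s^{-2}-\frac32s^{-5/2}$, and the right-hand side equals $-s^{-2}-s^{-5/2}+O(s^{-3})$. So $v$ is a subsolution for large $s$, and $g$ passes the test.

Let $\beta>1$ and suppose that $v$ is a global solution. It is eventually decreasing, and its limit must be a zero of $h$. So $v$ decreases to $0$, and $y=sv$ is eventually positive. But
$$s\,\frac{dy}{ds}=y-\frac{y^2}{2}\big(1+o(1)\big)-\frac\beta2+o(1)\leq\frac{1-\beta}{2}+o(1).$$
This forces $y\to-\infty$, a contradiction.
\end{proof}

\end{document}
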